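\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Merge}{\textsc{Merge}}
\newcommand{\Sort}{\textsc{Sort}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }

\begin{document}

\title{\Large Resource Oblivious Sorting on Multicores: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the main theorem of Cole and Ramachandran on SPMS (Sample, Partition, and Merge Sort). Without knowledge of the cache size $M$ or the block size $B$, one can sort $N$ keys deterministically with $O(N\log N)$ operations in parallel time $O(\log N\log\log N)$. Given a tall cache, a work-stealing execution with $S$ steals has $O(\frac NB\log_M N+\frac MB S)$ cache misses and false sharing cost $O(SB)$. Our implementation uses samples so small that every operation on them can be counted as a cache miss. It also pads the execution stacks according to the work performed, so that false sharing can be bounded by counting writes.
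\end{abstract}

\section{Introduction}

We give a new proof of the guarantees for \emph{Sample, Partition, and Merge Sort (SPMS)}, the multicore sorting algorithm of Cole and Ramachandran~\cite{CR17}. To merge $r$ sorted lists, SPMS samples them, splits them at pivots drawn from the sample, and finishes each part with two rounds of $\sqrt r$-way merging.

This recursion is easy to analyze. Most of the original proof is spent on making the splitting cache efficient and on bounding false sharing, particularly on the execution stacks, where memory is reused. We implement SPMS so that both tasks become short counting arguments.

\head{Previous Work.}
Optimal cache-oblivious sorting is due to Frigo et al.~\cite{FLPR99}. Blelloch, Gibbons and Simhadri~\cite{BGS10} achieved it deterministically with span (parallel time) $O(\log^2N)$. SPMS, whose recursion resembles that of Sharesort~\cite{CP93}, reduced the span to $O(\log N\log\log N)$. Span $O(\log N)$ has since been reached with randomization~\cite{BFGS20,ACD20}, and there is recent work on synchronous models~\cite{SPS26}. These results do not give the theorem below, and the only earlier proof of it that we know is the one in~\cite{CR17}.

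That proof builds the splitting step from four procedures, each with its own case analysis of cache misses. It handles false sharing with limited access variables, buffered arrays and a sparse permuting step. Further arguments deal with misaligned stacks, steal paths and usurpations.

We keep the recursion of~\cite{CR17} and its practice of writing arrays in output order. We also use regular sampling (see, e.g.,~\cite{SS92}), ranking by all pairwise comparisons~\cite{MP75}, and the folklore device of prefixing a key with a segment number. Cutting an execution into $O(S)$ sequential parts, each with a cold cache, comes from~\cite{BFJ96,ABB02}. Padding against false sharing appears in the buffered arrays of~\cite{CR17} and in the padded computations of~\cite{CR11}, where a task is padded by the square root of its size. Our choice of padding and its analysis are different.

\head{Our Results.}
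We prove Theorem~1.1 of~\cite{CR17}, in the model of that paper, including the reuse of stack space. Each processor has a private cache of $M$ words, and a block has $B$ words.

\begin{theorem}\label{thm:main}
SPMS has a deterministic implementation, using no machine parameters, that sorts $N$ keys with $O(N\log N)$ operations and span $O(\log N\log\log N)$. If $M=\Omega(B^2)$, then under any work-stealing scheduler an execution with $S$ steals has
\[
O\left(\frac NB\cdot\frac{\log N}{\log M}+\frac MB\cdot S\right)
\]
cache misses, and its false sharing costs no more than $O(S\cdot B)=O(\frac MB\cdot S)$ cache misses.
\end{theorem}

For $N<M$, the first term is to be read as $\lceil N/B\rceil$, the cost of reading the input. The proof uses no outside results. It rests on three choices.
\begin{enumerate}
\item We reach small subproblems in a constant number of sampling rounds instead of one. A round on $n$ items consists of plain copying and $O(\sqrt n)$ other operations. Once $n=\Omega(M)$, we can afford a cache miss for each of the latter.
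\item An item's original position determines its list, so one call can perform many merges side by side. This keeps $n$ polynomially related to $r$ in every call.
\item A procedure's variables are separated by gaps as long as its work. Either they have their blocks to themselves, or the entire procedure performs $O(B)$ operations.
\end{enumerate}
The price is larger constants and stacks that extend over $O(N\log N)$ addresses, only $O(N)$ of which are touched. The theorem makes no claim about space. A second theorem in~\cite{CR17} combines it with a bound on $S$ for randomized work stealing from~\cite{CR13}; we do not revisit that application.

\head{Roadmap.}
Section~\ref{sec:alg} gives the algorithm and bounds its work and span. Section~\ref{sec:model} describes the model and our memory layout. Section~\ref{sec:cache} counts cache misses, and Section~\ref{sec:fs} bounds false sharing and completes the proof.

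\section{SPMS with Small Samples}\label{sec:alg}

We replace the key in position $i$, $0\le i<N$, by the \emph{item} $(\mathrm{key},i)$, and call $i$ its \emph{tag}. Pairs are always compared lexicographically, so the items are distinct. For a power of two $q$, an array of items is \emph{$q$-sorted} if it is in increasing order of the pairs $(\lfloor \mathrm{tag}(x)/q\rfloor,x)$. Such an array is a concatenation of sorted lists, where \emph{list $j$}, which may be empty, holds the items with $\lfloor \mathrm{tag}(x)/q\rfloor=j$. The input is $1$-sorted, and a $q$-sorted array with $q\ge N$ is sorted.

Given $r$, let \emph{group $g$} consist of the lists $gr,\ldots,gr+r-1$. Let $\pi(x)$ be the pair $(\text{group of }x,\ x)$. Ordering the array by $\pi$ merges the $r$ lists of each group, and makes the array $qr$-sorted.

All loops below are parallel. A loop is a binary tree of calls, its \emph{loop nodes}: a node with $\ell>1$ iterations forks nodes with $\lfloor\ell/2\rfloor$ and $\lceil\ell/2\rceil$ iterations. A sum is computed by a loop that adds the partial results at the joins. An interval is copied by a \emph{copying loop}, with one iteration per item. In these two kinds of loop, a leaf performs its $O(1)$ operations itself. In every other loop, a leaf calls a procedure, the \emph{body}, to perform its iteration. We write $[E]$ for $1$ if $E$ holds and $0$ otherwise.

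\head{$\Merge(A,Z;q,r)$}

\noindent\textbf{Input.} A $q$-sorted array $A[0..n-1]$, where $r\in\{2,4,16,\ldots,2^{2^i},\ldots\}$ and $r^8\le n\le r^{16}$. We call $n$ the \emph{size} and $r$ the \emph{parameter} of the call.

\noindent\textbf{Output.} The items of $A$, $qr$-sorted, in the array $Z$.

\head{Step 0.} If $r=2$, so that $n=O(1)$, order a private copy of $A$ by $\pi$ sequentially, write it to $Z$, and return.

\head{Step 1a.} \emph{Sample.} Let $m=8r^2$. The samples are $s_i=A[\lfloor in/m\rfloor]$, for $0\le i<m$.
\begin{itemize}
\item[$(i)$] For each $i$, compute the rank $R[i]=\sum_j[\pi(s_j)<\pi(s_i)]$.
\item[$(ii)$] For each $t$ with $0<t<2r$, compute $P[t]=\sum_j j\cdot[R[j]=4rt]$, the index of the sample of rank $4rt$.
\end{itemize}
The \emph{pivots} are $p_t=\pi(s_{P[t]})$, together with
\[
p_0=(\text{group of }A[0],\,-\infty)\quad\text{and}\quad p_{2r}=(\text{group of }A[n-1],\,+\infty).
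\]

\head{Step 1b.} \emph{Partition.} For $0\le t<2r$, let $A_t$ be the subsequence of $A$ formed by the items $x$ with $p_t\le\pi(x)<p_{t+1}$. Write $p_t=(g,y)$ and $p_{t+1}=(g',y')$. Then $A_t$ consists of the following intervals of $A$, which we call its \emph{pieces}.
\begin{itemize}
\item If $g=g'$: in each list of group $g$, the items in $[y,y')$.
\item If $g<g'$: in each list of group $g$, the items $\ge y$; one interval holding all the groups strictly between $g$ and $g'$; and in each list of group $g'$, the items $<y'$.
\end{itemize}
Add empty pieces so that each $A_t$ has exactly $2r+1$. Number the $k=2r(2r+1)$ pieces from $0$, first by $t$ and then from left to right.
\begin{itemize}
\item[$(i)$] For each piece $h$, find its two endpoints and store them in $I[h]$. Each endpoint is the rank in the $q$-sorted array $A$ of a known pair $(j,y)$, $(j,y')$ or $(j,-\infty)$, so one binary search finds it.
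\item[$(ii)$] For $0\le h\le k$, compute $F[h]$, the sum of the lengths of the pieces numbered below $h$.
\item[$(iii)$] For each piece $h$, copy it to a local array $C$, starting at position $F[h]$.
\end{itemize}
Now $C=A_0A_1\cdots A_{2r-1}$, and $A_t$ starts at $F[t(2r+1)]$. Let $Z_t$ be the corresponding interval of $Z$.

\head{Step 2.} \emph{Merge.} For each $t$, if $|A_t|>r^8$, call $\Merge(A_t,Z_t;q,r)$. Otherwise, using an array $Y$ of length $|A_t|$ local to the body, call
\[
\Merge(A_t,Y;q,\sqrt r)\quad\text{and then}\quad\Merge(Y,Z_t;q\sqrt r,\sqrt r).
\]

\head{The sorting procedure.} Inputs with $N<256$ are sorted sequentially. Otherwise, repeated squaring finds the $r=2^{2^i}$ with $r^8\le N<r^{16}$. The procedure \Sort\ tags the keys, calls \Merge\ on the whole array with $q=1,r,\ldots,r^{15}$ in turn, each time into a fresh array, and removes the tags. We regard the loops that add and remove tags as copying loops.

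\head{Comment.} This is the SPMS recursion with exponent $c=16$, in the notation of~\cite{CR17}. The calls that keep $r$ fixed do the job of its Step~1, which is to sample and partition into ordered subproblems of size $O(r^{c/2})$. The two calls with $\sqrt r$ are its Steps~2 and~3. We depart from~\cite{CR17} in finding the pivots in rounds, in handing all the groups of a subproblem to a single call, and in making sixteen top-level calls.

\begin{lemma}\label{lem:size}
Each $A_t$ satisfies $n/(8r)\le|A_t|\le n/r$. Every recursive call meets the input condition, and \Merge\ is correct.
\end{lemma}

\begin{proof}
The samples are distinct, as $m\le n$. The number of samples in an interval of length $\ell$ differs from $\ell m/n$ by at most $1$. Since $A_t$ has exactly $4r$ samples and consists of $2r+1\le3r$ intervals, we get $r\le|A_t|\,m/n\le7r$. This gives the bounds on $|A_t|$.

In particular $|A_t|\ge r^7/8\ge(\sqrt r)^8$, and the parameter $\sqrt r$ is used exactly when $|A_t|\le(\sqrt r)^{16}$. So every recursive call has an allowed size. As a subsequence of $A$, each $A_t$ is $q$-sorted. By induction $Y$, if used, is $q\sqrt r$-sorted, and $Z_t$ is $qr$-sorted. The $A_t$ are in $\pi$-order relative to one another, so $Z$ is $qr$-sorted.
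\end{proof}

\begin{lemma}\label{lem:work}
Consider a call to \Merge\ with size $n$ and parameter $r$.
\begin{itemize}
\item[(i)] Outside its copying loops and recursive calls, it performs $O(r^4)=O(\sqrt n)$ operations.
\item[(ii)] The calls with parameter $\rho$ in its recursion tree have total size at most $8n\log r/\log\rho$.
\item[(iii)] In all, it performs $O(n\log r)$ operations and has span $O(\log r\log\log 2r)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The tables $R,P,I,F$ have $O(r^2)$ entries. Each takes a sum of $O(r^2)$ terms, or two binary searches of $O(\log n)=O(\log r)$ steps.

(ii) Follow one item. The size starts at $r^{16}$ or less and drops by a factor of at least $r$ in each call, and the parameter is kept only while the size exceeds $r^8$. So the item passes through at most $8$ calls with parameter $r$, and then enters two calls with parameter $\sqrt r$. By induction, it lies in at most $8\cdot2^d$ calls with parameter $r^{1/2^d}$.

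(iii) By (i), each call does linear work outside its recursive calls. Summing (ii) over $\log\rho=1,2,4,\ldots$ gives the operation count. Outside its recursive calls, a call has span $O(\log r)$. Hence the worst-case span satisfies $T(r)\le8\cdot O(\log r)+2T(\sqrt r)$, with $T(2)=O(1)$, and the bound follows.
\end{proof}

\section{Multicore Computation Model}\label{sec:model}

Sections~\ref{sec:sched} and~\ref{sec:costs} recall the model of~\cite{CR17}. Section~\ref{sec:layout} specifies how our implementation uses memory.

\subsection{Work Stealing and Execution Stacks}\label{sec:sched}

A \emph{fork} starts two calls, its left and right \emph{branches}, and the matching \emph{join} waits for both. The operations thus form a series-parallel dag. The \emph{sequential order} runs each left branch before the right one. The operations of a call include those of the calls nested in it.

At a fork, a processor adds the right branch to its task queue and starts the left one. A processor resumes the newest task in its own queue, while an idle processor may \emph{steal} the oldest task in another queue. We say a fork is \emph{stolen} if its right branch is. The processor that reaches a join last continues beyond it.

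The original task and each stolen task have an \emph{execution stack}, a contiguous range of memory. A call pushes a \emph{segment} holding its variables on the stack of its task, and pops it on return. Both take $O(1)$ time, as the segment is not initialized. Popped space is reused. Memory is handed out in whole blocks, so the different stacks, the input array and the output array have no block in common.

\begin{lemma}\label{lem:kernels}
An execution with $S$ steals divides into $3S+1$ intervals of the sequential order, called \emph{kernels}. Each is run in that order by one processor without interruption. Two kernels that overlap in time lie in opposite branches of a stolen fork. At any time, the segments on a stack belong to a downward path in the tree of calls.
\end{lemma}

\begin{proof}
Suppose a fork is not stolen. Its right branch stays in the queue ahead of all tasks created by the left branch, so none of those is stolen either. The fork therefore runs as two ordinary calls, one after the other. What remains is a computation with $S$ forks, each of which puts its right branch on a new stack. Each such fork replaces one sequential strand by four: the part before it, the two branches, and the part after the join. The resulting strands are the kernels.
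\end{proof}

\subsection{Caching and False Sharing Costs}\label{sec:costs}

Caches use optimal replacement. In counting ordinary cache misses we let each kernel start with an empty cache. This also pays for any cached copy that was invalidated before the kernel began.

While a kernel runs, writes by other processors can invalidate its blocks or make it wait for them. This is the cost of \emph{false sharing}. Following~\cite[Definition~5.1]{CR17}, the \emph{block delay} of a block over a time interval is the number of writes to it in that interval, each valued at one cache miss. A kernel $\kappa$ \emph{shares} a block if it accesses the block and another kernel does so while $\kappa$ is running. For each block that $\kappa$ shares, we charge $\kappa$ the full block delay over its running time. Thus a write is charged to every kernel that it could delay.

\subsection{Data Layout}\label{sec:layout}

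Each call declares $O(1)$ variables, which are scalars or arrays. Every argument and every partial sum is passed through a separate scalar of the caller, and arrays are passed by reference. Two properties can be read off from Section~\ref{sec:alg}. They hold because each table or array is filled by a single step before it is used, with consecutive iterations filling consecutive intervals.
\begin{itemize}
\item[(P1)] A call accesses $O(1)$ variables declared outside it. Each belongs to an ancestor, or is the input or output array. The words it writes in them form one interval of one variable, its \emph{output}.
\item[(P2)] Unless a variable is private to the call that declares it, each of its words is written at most once, and every write to the variable precedes every read of it in the dag.
\end{itemize}

\head{Gaps.} In the segment of a call, we leave unused words on both sides of every variable. Their number is the \emph{gap} of the call, defined as follows.
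\begin{itemize}
\item A call to \Merge\ or \Sort\ on $n$ items with parameter $r$ has gap $w=n\log r$. So do the bodies of its loops.
\item A loop node with $\ell$ iterations has gap $\ell$.
\end{itemize}
By Lemma~\ref{lem:work}, a call of the first kind performs $O(w)$ operations. None of its own loops has more than $n$ iterations, so their nodes have gaps of at most $w$.

\section{Bounding Cache Misses}\label{sec:cache}

We analyze the parallel execution directly. Define the \emph{size} of a node in a copying loop to be its number of iterations.

\begin{lemma}\label{lem:footprint}
Let $u$ be a call to \Merge, or a node of a copying loop, of size $n$. The operations of $u$ that lie in any one kernel access $O(n/B+1)$ blocks.
\end{lemma}

\begin{proof}
Let $u$ be a call to \Merge\ with gap $w$. We claim that the segments on a downward path of calls within $u$ occupy $O(n)$ words, apart from $O(1)$ gaps of length exactly $w$. This is clear for the segments of $u$ and of one of its bodies. The path meets at most two of $u$'s loops, and in each the gaps decrease geometrically and total $O(n)$. The rest of the path lies in a recursive call of size at most $n/r$. By the span bound it has $O(\log^2r)$ segments, each of $O((n/r)\log r)$ words including gaps. These total $O(n)$, proving the claim. For a copying node the claim holds with no exceptional gaps.

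Now fix a kernel. Let $\tau$ be the innermost stolen task containing it if there is one within $u$, and let $\tau=u$ otherwise. The segments within $\tau$ that the kernel uses are on one stack. By the claim, their variables lie at offsets $jw+O(n)$, for integers $j=O(1)$, from the start of $\tau$'s segment. By (P1), the kernel's operations in $u$ access $O(1)$ further variables. Each is a scalar, an array declared within $u$, or the array holding $u$'s source or destination interval. So all the accesses fall in $O(1)$ intervals of length $O(n)$.
\end{proof}

\begin{lemma}\label{lem:cache}
If $M=\Omega(B^2)$, an execution of \Sort\ with $S$ steals has
$O\bigl(\lceil\frac NB\rceil+\frac NB\frac{\log N}{\log M}+\frac MBS\bigr)$ cache misses.
\end{lemma}

\begin{proof}
We may assume that $M/B$ exceeds any given constant, for otherwise $B$ and $M$ are $O(1)$ and the operation count suffices. A call to \Merge, or a copying node, is \emph{small} if its size is at most $\epsilon M$, and \emph{large} otherwise. We choose the constant $\epsilon>0$ so that for a small call the blocks counted in Lemma~\ref{lem:footprint} fit in the cache.

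The maximal small calls are disjoint intervals of the sequential order, and the kernel boundaries cut them into parts. Within a part, no block need be loaded twice. So the first part of a call of size $n$ costs $O(n/B+1)$. There are at most $3S$ other parts, each costing $O(M/B)$, which accounts for the last term of the bound.

We allow $O(1)$ misses for every operation outside the small calls. A copying loop of length $\ell$ has $O(\ell/M+1)$ large or maximal small nodes, so it costs $O(\ell/B+1)$.

Consider a large call to \Merge\ of size $n$. It has $O(r^2)$ copying loops of total length $n$, at most $4r$ recursive calls of total size at most $2n$, and $O(r^4)$ other operations. Leaving out its large recursive calls, it therefore costs
\[
O(n/B+r^4)=O(n/B+\sqrt n)=O(n/B),
\]
where the last step uses $n>\epsilon M=\Omega(B^2)$. Likewise \Sort\ costs $O(N/B+1)$ outside its large calls to \Merge; finding $r$ uses only $O(1)$ words.

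Finally, the parameter $\rho$ of a large call satisfies $\rho^{16}>\epsilon M$, so $\log\rho=\Omega(\log M)$. The values of $\log\rho$ are powers of two. Summing Lemma~\ref{lem:work}(ii) over them shows that the large calls to \Merge\ have total size $O(N\log N/\log M)$.
\end{proof}

\section{Bounding False Sharing Costs}\label{sec:fs}

A call is \emph{wide} if its gap is at least $B$, and \emph{narrow} otherwise. The variables of wide calls, and the input and output arrays, are \emph{isolated}: as long as such a variable exists, no other variable occupies any of its blocks. A \emph{cluster} is a maximal connected set of narrow calls in the tree of calls. Its variables are the ones these calls declare.

\begin{lemma}\label{lem:cluster}
\textup{(i)} Two distinct variables that occupy a block at the same time belong to the same cluster.
\textup{(ii)} The variables of a cluster receive $O(B)$ writes over the whole execution.
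\end{lemma}

\begin{proof}
(i) The two variables are on the same stack, and neither is isolated. The calls on the path between their owners have their segments between the two variables, so these calls are narrow too.

(ii) Let $u$ be the topmost call of the cluster. If $u$ is not a loop node, it performs $O(w)$ operations, where $w<B$ is its gap, and these include all the writes in question.

Otherwise $u$ is a loop node with $\ell<B$ iterations. Its parent is wide, so the call to \Merge\ or \Sort\ that owns the loop has $w\ge B$. Hence the bodies of the loop, if it has any, are wide. The cluster therefore consists of the $2\ell-1$ loop nodes in $u$'s subtree of this loop. Each has $O(1)$ scalars, which are written $O(1)$ times.
\end{proof}

\begin{lemma}\label{lem:fs}
Each kernel is charged $O(B)$ for false sharing.
\end{lemma}

\begin{proof}
Let $\kappa$ be a kernel, and let $\tau$ be the innermost branch, left or right, of a stolen fork that contains $\kappa$. If there is none, $\kappa$ runs alone and is not charged.

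Suppose $\kappa$ shares a block $\beta$. Let $a$ be an access to $\beta$ by $\kappa$, and let $a'$ be an access to $\beta$ by another kernel while $\kappa$ runs. By Lemma~\ref{lem:kernels}, $a$ and $a'$ lie in opposite branches of a stolen fork $f$. The branch containing $a$ contains $\tau$, so $a'$ is outside $\tau$. Variables declared in opposite branches of $f$ are on different stacks. Hence one of $a,a'$ accesses a variable $X$ declared outside both branches. This variable occupies part of $\beta$ for as long as $\kappa$ runs.

\emph{Case 1: $X$ is isolated.} Then $\beta$ holds nothing else, and both $a$ and $a'$ access $X$. They are unordered in the dag, so by (P2) they are both reads or both writes. If they are reads, every write to $X$ precedes them both and hence precedes $f$. Then $\beta$ has no delay while $\kappa$ runs. If they are writes, then $a$ writes inside the output of $\tau$ and, by (P2), $a'$ writes outside it. So $\beta$ is one of the two end blocks of that interval, and its delay is at most $B$. This case contributes at most $2B$ in total.

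\emph{Case 2: $X$ belongs to a cluster $K$.} By Lemma~\ref{lem:cluster}(i), every access to $\beta$ while $\kappa$ runs, including $a$, is to a variable of $K$. If the variable accessed by $a$ is declared within $\tau$, then $\tau\in K$, because $K$ is connected and also contains the ancestor of $\tau$ that declares $X$. Otherwise, $a$ accesses one of the $O(1)$ outside variables that (P1) allows $\tau$. Thus only $O(1)$ clusters $K$ arise as $\beta$ varies. The delays of all the blocks in this case count distinct writes to the variables of these clusters, so by Lemma~\ref{lem:cluster}(ii) they total $O(B)$.
\end{proof}

\head{Comment.} We have left the mechanics of joins to the scheduler. If a join uses a flag in the segment of the forking call, we give the flag gaps like any other scalar. It is written $O(1)$ times, so Case~2 is unchanged. In Case~1, the only flag that can serve as $X$ is the one for $\tau$'s own join, and it adds $O(1)$.

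\medskip
The main theorem now follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Neither the algorithm nor its layout refers to a machine parameter. \Sort\ consists of two copying loops and sixteen calls to \Merge, so Lemma~\ref{lem:size} gives correctness and Lemma~\ref{lem:work} gives the operation count and the span. Lemma~\ref{lem:cache} bounds the cache misses. If $S=0$, no block is shared. Otherwise there are $3S+1=O(S)$ kernels, and by Lemma~\ref{lem:fs} false sharing costs $O(SB)$. This is $O(SM/B)$ because $M=\Omega(B^2)$.
\end{proof}

\section{Conclusion}

We have obtained the bounds for SPMS from an implementation whose only primitives are sums, binary searches and the copying of intervals. Small samples remove the need to analyze how the sampling step accesses memory, and gaps proportional to work remove the need to track how stack space is reused. Our proof does not address the question, posed in~\cite{CR17}, of whether resource oblivious sorting with optimal cache complexity is possible with span $O(\log N)$.

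\begin{thebibliography}{99}

\bibitem{ABB02}
U.~A. Acar, G.~E. Blelloch, and R.~D. Blumofe.
The data locality of work stealing.
\emph{Theory Comput. Syst.}, 35(3), 2002.

\bibitem{ACD20}
Z.~Ahmad, R.~Chowdhury, R.~Das, P.~Ganapathi, A.~Gregory, and M.~M. Javanmard.
Low-depth parallel algorithms for the binary-forking model without atomics.
arXiv:2008.13292, 2020.

\bibitem{BFGS20}
G.~E. Blelloch, J.~T. Fineman, Y.~Gu, and Y.~Sun.
Optimal (randomized) parallel algorithms in the binary-forking model.
arXiv:1903.04650, 2019.

\bibitem{BGS10}
G.~E. Blelloch, P.~B. Gibbons, and H.~V. Simhadri.
Low depth cache-oblivious algorithms.
In \emph{Proc. SPAA}, 2010.

\bibitem{BFJ96}
R.~D. Blumofe, M.~Frigo, C.~F. Joerg, C.~E. Leiserson, and K.~H. Randall.
An analysis of dag-consistent distributed shared-memory algorithms.
In \emph{Proc. SPAA}, 1996.

\bibitem{CR11}
R.~Cole and V.~Ramachandran.
Efficient resource oblivious algorithms for multicores.
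arXiv:1103.4071, 2011.

\bibitem{CR13}
R.~Cole and V.~Ramachandran.
Analysis of randomized work stealing with false sharing.
In \emph{Proc. IPDPS}, 2013. arXiv:1103.4142.

\bibitem{CR17}
R.~Cole and V.~Ramachandran.
Resource oblivious sorting on multicores.
\emph{ACM Trans. Parallel Comput.}, 3(4), 2017.
Statement numbers refer to arXiv:1508.01504.

\bibitem{CP93}
R.~Cypher and C.~G. Plaxton.
Deterministic sorting in nearly logarithmic time on the hypercube and related computers.
\emph{J. Comput. Syst. Sci.}, 47(3), 1993.

\bibitem{FLPR99}
M.~Frigo, C.~E. Leiserson, H.~Prokop, and S.~Ramachandran.
Cache-oblivious algorithms.
In \emph{Proc. FOCS}, 1999.

\bibitem{MP75}
D.~E. Muller and F.~P. Preparata.
Bounds to complexities of networks for sorting and for switching.
\emph{J. ACM}, 22(2), 1975.

\bibitem{SPS26}
G.~Sajith, M.~K. Panda, and R.~Senko.
Sorting in PRAM, parallel comparison model and parallel external memory model.
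arXiv:2611.04914, 2026.

\bibitem{SS92}
H.~Shi and J.~Schaeffer.
Parallel sorting by regular sampling.
\emph{J. Parallel Distrib. Comput.}, 14(4), 1992.

\end{thebibliography}

\end{document}
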